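# Spherical bundles mirror to real Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homological mirror symmetry predicts that the real locus of the mirror quintic corresponds to a spherical sheaf of rank 7 on the quintic. We prove that a general complex quintic threefold carries at least $2^{101}$ stable spherical bundles with the predicted properties. This is the number of sign local systems on the relevant component of the real locus. We also construct $2^{101}$ such bundles of rank 8, which correspond to the connected patchworking. The bundles are lifts of Frobenius direct images from characteristic 2, and they come from a general lifting theorem for Calabi–Yau threefolds.

## 1. Introduction

### 1.1. Real loci and their mirrors

Let $X$ and $X^\circ$ be mirror Calabi–Yau hypersurfaces. Matessi and Renaudineau [MR] attach to each divisor class $D$ modulo 2 on the ambient space of $X$ a real locus $\mathbb RX^\circ_D$, obtained by patchworking. Under a vanishing hypothesis, they show that it is connected exactly when $D$ restricts to a non-zero tropical class on $X$. In dimension three, the mod 2 Betti numbers of such real loci are governed by the map $E\mapsto E^2+DE$ on divisor classes of $X$ [AP1], [Ma].

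These results are motivated by homological mirror symmetry. The real locus is Lagrangian, so it should correspond to a sheaf on $X$. One would like to find that sheaf.

When $X$ is the quintic, with hyperplane class $H$, there are two cases. For $D=H$ the real locus is a connected branched cover of $S^3$ of degree 8. For $D=0$ it is the union of a sphere and a branched cover $\Sigma$ of degree 7. Working in a topological model of the mirror quintic, Argüz and Prince showed that $\Sigma$ is a rational homology sphere with $\dim H^1(\Sigma;\mathbb F_2)=101$ [AP1], [AP2]. From this they predicted that the quintic has a sheaf of rank 7 which is spherical and orthogonal to $\mathcal O_X$ [AP2, Introduction]. Recall that $V$ is *spherical* if the groups $\operatorname{Ext}^i(V,V)$ have dimensions $1,0,0,1$.

The same reasoning applies to each of the $2^{101}$ local systems on $\Sigma$ with holonomy $\pm1$. Our first result is that sheaves with the predicted properties exist, in at least this number.

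**Theorem 1.1.** *There is a non-empty Zariski open set of complex quintic threefolds $X$ with the following properties.*

1. *$X$ carries at least $2^{101}$ pairwise non-isomorphic spherical vector bundles $V$ with*
$$\operatorname{ch}V=7-5H^2,\qquad \operatorname{Ext}^*(\mathcal O_X,V)=\operatorname{Ext}^*(V,\mathcal O_X)=0 .$$
2. *$X$ carries at least $2^{101}$ pairwise non-isomorphic spherical vector bundles $V$ with*
$$\operatorname{ch}V=e^{H/2}\,(8-5H^2).$$

*All these bundles are slope stable and satisfy $H^1(V(j))=H^2(V(j))=0$ for every $j\in\mathbb Z$.*

We do not prove that a mirror functor sends the real Lagrangians to these bundles. Mirror symmetry suggests the statement and plays no part in its proof.

### 1.2. Lifting Frobenius direct images

The bundles originate in characteristic 2. Let $k$ be an algebraically closed field of characteristic 2, and let $W$ be its ring of Witt vectors. By a *Calabi–Yau threefold* over $k$ we mean a smooth connected projective threefold $Y$ with trivial canonical bundle and
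$$H^1(Y,\mathcal O)=H^0(Y,\Omega^1)=H^0(Y,\Omega^2)=0 .$$
Let $T$ be the tangent bundle, put $h=\dim H^1(Y,T)$, and let $F\colon Y\to Y'$ be the relative Frobenius morphism.

Let $L$ be a line bundle on $Y$ with first Chern class $D\in H^1(\Omega^1)$. In Section 2 we define a linear map $\beta_L\colon H^1(\Omega^1)\to H^2(\Omega^2)$. On divisor classes it is given by the formula that appears in patchworking:
$$\beta_L(E)=E^2+DE .$$

We call $(Y,L)$ *admissible* if $\ker\beta_L=k\cdot D$ and one of the following holds.

* **(a)** $D\neq0$. We then put $V_0=F_*L$, a bundle of rank 8.
* **(b)** $L=\mathcal O_Y$ and Frobenius is bijective on $H^3(\mathcal O_Y)$. We then put $V_0=F_*\mathcal O_Y/\mathcal O_{Y'}$, a bundle of rank 7.

If $Y$ is unobstructed over $W$, then so is $Y'$. In that case we write $\mathcal X\to\operatorname{Spec}A$ for the universal deformation of $Y'$, where $A=W[[s_1,\dots,s_h]]$.

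**Theorem 1.2.** *Let $(Y,L)$ be admissible, with $Y$ unobstructed over $W$. Assume that*
$$\xi\cup\xi\neq0\ \text{ in }H^2(Y,\wedge^2T)\quad\text{for every non-zero }\xi\in H^1(Y,T).\tag{1}$$
*Then the deformation ring $R$ of $V_0$ on $\mathcal X$ is a power series ring over $W$. It is free of rank $2^h$ over $A$, and the map $A\to R$ lifts Frobenius.*

*On the geometric generic fibre of $\mathcal X$, the universal bundle gives $2^h$ pairwise non-isomorphic spherical vector bundles. They form a single Galois orbit.*

To deduce Theorem 1.1 we must verify (1) for a general quintic in characteristic 2. This is Theorem 4.1. We prove it by a first-order computation at the tropical limit.

### 1.3. Related works

Real structures attached to Lagrangian sections were introduced in [CMS]. The spectral sequence of Section 2 has the same shape as the patchworking spectral sequence of Renaudineau and Shaw [RS], which is the main tool in [MR].

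On the side of sheaves, Hori and Walcher [HW] proposed matrix factorizations mirror to the real locus of the Fermat quintic. For toric varieties, the link between Frobenius direct images and torsion points of the mirror torus goes back to Bondal [Bo].

We use the canonical filtration of $F^*F_*L$, and our stability argument follows the method of Sun [Su]. The description of the Yukawa coupling in Section 4.1 is that of Carlson and Griffiths [CG], arranged so as to hold in characteristic 2. Its expansion at the tropical limit is in the spirit of Batyrev and Materov [BM]; we derive the two terms we need directly.

### 1.4. Outlook

We have checked (1) only for the quintic, and it would be interesting to decide for which other toric hypersurfaces it holds. The lifting argument uses the equality $\dim\operatorname{Ext}^1=\dim\operatorname{Ext}^2$, so it is special to dimension three.

## 2. Frobenius direct images

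In this section $Y$ is a Calabi–Yau threefold over $k$. By Serre duality $H^2(\mathcal O_Y)=0$. Since $T\cong\Omega^2$, we have $H^0(T)=0$ and $\dim H^1(\Omega^2)=h$. We identify the topological spaces of $Y$, $Y'$ and $Y\times_{Y'}Y$.

### 2.1. Two dual filtrations

In local coordinates $x_1,x_2,x_3$, the structure sheaf of $Y\times_{Y'}Y$ is
$$\mathcal O_Y[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2),\qquad z_i=1\otimes x_i-x_i\otimes1 .$$
The ideal $I=(z_1,z_2,z_3)$ of the diagonal therefore satisfies $I^p/I^{p+1}=\Omega^p$.

Consider the bundle
$$\mathcal P=L^{-1}\otimes F^*F_*L .$$
It is the line bundle $\mathrm{pr}_1^*L^{-1}\otimes \mathrm{pr}_2^*L$ on $Y\times_{Y'}Y$, regarded as an $\mathcal O_Y$-module through the first factor. Filtering it by the $I^p\mathcal P$ gives a spectral sequence
$$H^q(Y,\Omega^p)\Longrightarrow H^q(Y,\mathcal P),\tag{2}$$
in which $d_r$ raises $p$ by $r$ and $q$ by 1. We define $\beta_L$ to be the differential $d_1\colon H^1(\Omega^1)\to H^2(\Omega^2)$.

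**Lemma 2.1.** *We have $d_1(1)=D$, and $\beta_L(E)=E^2+DE$ for every divisor class $E$.*

*Proof.* The transition functions of $\mathrm{pr}_1^*L^{-1}\otimes \mathrm{pr}_2^*L$ have the form $1+\lambda_{ij}$ with $\lambda_{ij}\in I$. Modulo $I^2$, the $\lambda_{ij}$ are the logarithmic differentials of the transition functions of $L$. This gives $d_1(1)=D$.

In the same way, a line bundle of class $E$ gives a multiplicative cocycle $1+\mu_{ij}$. The cochain $(\mu_{ij})$ lifts $E$ to $I\mathcal P$, and its coboundary is
$$\mu_{ij}+(1+\lambda_{ij})\mu_{jk}+\mu_{ik}=\mu_{ij}\mu_{jk}+\lambda_{ij}\mu_{jk}.$$
Modulo $I^3$ this represents $E^2+DE$. ∎

By adjunction, the dual of $\mathcal P$ is the sheaf of rings $\mathcal D=\mathcal End(F_*L)$. Let $\mathcal D_p\subset\mathcal D$ be the annihilator of $I^{p+1}\mathcal P$. Locally it is spanned over $\mathcal O_Y$ by the products of at most $p$ distinct derivations $\partial/\partial x_i$.

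These derivations commute and have square zero. Hence the associated graded ring of $\mathcal D$ is $\wedge^\bullet T$. The sheaf $\mathcal D_1$ is the sheaf of first-order differential operators on $L$. Since $H^1(\mathcal O)=H^2(\mathcal O)=0$, the symbol identifies $H^1(\mathcal D_1)$ with $H^1(T)$. We obtain a map
$$\iota\colon H^1(T)=H^1(\mathcal D_1)\longrightarrow H^1(\mathcal D)=\operatorname{Ext}^1(F_*L,F_*L).$$

### 2.2. Self-extensions

**Proposition 2.2.** *If $(Y,L)$ is admissible, then the groups $\operatorname{Ext}^i(V_0,V_0)$ have dimensions $1,h,h,1$. In case* (b) *we also have $H^*(V_0)=0$ and $F_*\mathcal O_Y=\mathcal O_{Y'}\oplus V_0$.*

*Proof.* Serre duality on $Y$ and on $Y'$ gives
$$\dim\operatorname{Ext}^q(F_*L,F_*L)=\dim H^q(\mathcal P)=\dim H^{3-q}(\mathcal P).$$
So it suffices to consider $q\le1$. The only non-zero terms of (2) in these degrees are $H^0(\mathcal O)$, $H^0(\Omega^3)$, $H^1(\Omega^1)$ and $H^1(\Omega^2)$. They behave as follows.

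* The term $H^0(\Omega^3)=k$ survives.
* The term $H^1(\Omega^1)$ contributes $\ker\beta_L/kD=0$.
* The term $H^0(\mathcal O)$ is killed by $d_1$ in case (a). In case (b) it survives, because $1$ is a global section of $\mathcal P$.
* In both cases, therefore, no non-zero differential enters $H^1(\Omega^2)$. None leaves it, since $H^2(\Omega^3)=0$.

The groups $\operatorname{Ext}^i(F_*L,F_*L)$ thus have dimensions $1,h,h,1$ in case (a) and $2,h,h,2$ in case (b).

In case (b), the map $\mathcal O_{Y'}\to F_*\mathcal O_Y$ is an isomorphism on cohomology. Hence $H^*(V_0)=0$, and $\operatorname{Ext}^*(V_0,\mathcal O)=0$ by duality. So the extension splits, and there is an isomorphism of rings
$$\operatorname{Ext}^*(F_*\mathcal O,F_*\mathcal O)=H^*(\mathcal O)\times\operatorname{Ext}^*(V_0,V_0).\tag{3}$$
The result follows. ∎

**Remark 2.3.** The dimension of $\operatorname{End}(F_*L)$ is 1 in case (a) and 2 in case (b). This matches the number of real components found in [MR].

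By (3), the bundles $V_0$ and $F_*L$ have the same $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$ in both cases.

**Proposition 2.4.** *If $(Y,L)$ is admissible and (1) holds, then $\iota$ is an isomorphism, and every non-zero element of $\operatorname{Ext}^1(V_0,V_0)$ has non-zero Yoneda square.*

*Proof.* Let $\xi\in H^1(T)=H^1(\mathcal D_1)$ be non-zero. Its square in $H^2(\mathcal D_2)$ has symbol $\xi\cup\xi\neq0$. The map $H^2(\mathcal D_2)\to H^2(\mathcal D)$ is injective, because $H^1(\mathcal D/\mathcal D_2)=H^1(\mathcal O)=0$. Hence $\iota(\xi)^2\neq0$.

In particular $\iota$ is injective. It is bijective by Proposition 2.2. ∎

## 3. Lifting to characteristic zero

We prove Theorem 1.2. The universal deformation of $Y'$ exists because $H^0(T)=0$. It is a projective scheme over $A$ because $H^2(\mathcal O)=0$.

### 3.1. The deformation ring

The bundle $V_0$ is simple. Its deformations on $\mathcal X$ over Artin local $A$-algebras are therefore pro-represented by an $A$-algebra $R$. The tangent and obstruction spaces both have dimension $h$, so
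$$R=A[[w_1,\dots,w_h]]/(\kappa_1,\dots,\kappa_h),$$
where the reductions $\bar\kappa_i\in k[[w]]$ lie in $(w)^2$. By Grothendieck's existence theorem, the universal deformation is a vector bundle $\mathcal V$ on $\mathcal X_R$.

**Lemma 3.1.** *The ring $R$ is a free $A$-module of rank $2^h$.*

*Proof.* A point of $k[[w]]/(\bar\kappa)$ with values in $k[t]/t^2$ extends to $k[t]/t^3$ exactly when it is a common zero of the quadratic parts of the $\bar\kappa_i$. On the other hand, the deformation of $V_0$ glued by $1+t\alpha_{ij}$ extends to second order exactly when $\alpha^2=0$ in $\operatorname{Ext}^2(V_0,V_0)$.

By Proposition 2.4, the $h$ quadratic parts have no non-trivial common zero. They therefore form a regular sequence and generate the ideal of leading forms of $(\bar\kappa)$. Thus $R/\mathfrak m_AR$ has length $2^h$, and $R$ is finite over $A$.

It follows that $2,s_1,\dots,s_h,\kappa_1,\dots,\kappa_h$ is a system of parameters of the regular local ring $A[[w]]$. Hence $2,s_1,\dots,s_h$ is a regular sequence on $R$, and $R$ is free. ∎

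**Lemma 3.2.** *There are coordinates in which $R\cong W[[y_1,\dots,y_h]]$ and the map $A\to R$ reduces modulo 2 to $s_i\mapsto y_i^2$.*

*Proof.* Let $\mathcal Y$ be the universal deformation of $Y$ in characteristic 2, with base $k[[y]]$. Let $\mathcal L$ be the unique extension of $L$, and let $F\colon\mathcal Y\to\mathcal Y'$ be the relative Frobenius.

The Frobenius of $k[[y]]$ is the Frobenius of $k$ followed by $y_i\mapsto y_i^2$. So, for suitable coordinates on $A$, the deformation $\mathcal Y'$ of $Y'$ is classified by $s_i\mapsto y_i^2$.

In case (a), the bundle $F_*\mathcal L$ is a deformation of $V_0$ on $\mathcal Y'$. In case (b), so is $F_*\mathcal O_{\mathcal Y}/\mathcal O_{\mathcal Y'}$. We obtain a homomorphism of $k[[s]]$-algebras
$$\rho\colon R/2R\longrightarrow k[[y]].$$

We compute its tangent map. The first-order deformation of $(Y,L)$ in the direction $\xi$ is glued by $1+t\xi_{ij}$, where $(\xi_{ij})$ is a cocycle with values in $\mathcal D_1$. Derivations kill squares, so the Frobenius twist of this deformation is trivial. The direct image of the line bundle is glued by the same operators $1+t\xi_{ij}$, and its class is $\iota(\xi)$.

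Since $\iota$ is injective, $\rho$ is surjective. The source and target of $\rho$ are both free of rank $2^h$ over $k[[s]]$, so $\rho$ is an isomorphism. As $R$ is flat over $W$, it is a power series ring over $W$. ∎

### 3.2. Proof of Theorem 1.2

Let $K$ be the fraction field of $A$. By Lemmas 3.1 and 3.2, $R\otimes_AK$ is a field of degree $2^h$ over $K$. This extension is separable, since $K$ has characteristic zero. Hence there are $2^h$ homomorphisms of $A$-algebras $j\colon R\to\bar K$, and the Galois group permutes them transitively. Let $V_j$ be the corresponding bundles on $\mathcal X_{\bar K}$.

By Altman and Kleiman [AK, Theorem 7.4], the simple sheaves on the fibres of $\mathcal X$ are parametrized by an algebraic space $\mathrm{Spl}$, locally of finite type over $A$. Choose an étale chart around $[V_0]$. Its completed local ring at that point is $R$, so it is quasi-finite over $A$ there.

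Since $A$ is complete, the local ring of the chart is finite over $A$, and its spectrum is open in the chart. This local ring therefore equals $R$, and the map
$$\operatorname{Spec}R\longrightarrow\mathrm{Spl}\tag{4}$$
is étale.

*The bundles are spherical.* The tangent space of $\mathrm{Spl}_{\bar K}$ at $[V_j]$ is $\operatorname{Ext}^1(V_j,V_j)$. It vanishes, because (4) is étale and $R\otimes_A\bar K$ is a product of copies of $\bar K$. The bundle $V_j$ is simple by semicontinuity. The canonical bundle of $\mathcal X_{\bar K}$ is trivial because $H^1(\mathcal O_{Y'})=0$. Serre duality now shows that $V_j$ is spherical.

*The bundles are distinct.* Suppose that $V_j\cong V_{j'}$. The subring $j(R)j'(R)$ of $\bar K$ is finite over $A$, hence local with residue field $k$. Choose a discrete valuation ring $O$ which dominates it and has the same fraction field.

We get two bundles on $\mathcal X_O$. They are isomorphic on the generic fibre, and both restrict to $V_0$ on the special fibre. Scale a generic isomorphism so that it extends to a morphism which is non-zero on the special fibre. Since $V_0$ is simple, this morphism is an isomorphism.

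Thus the two maps $\operatorname{Spec}O\to\operatorname{Spec}R$ agree at the closed point and have the same composite with (4). An étale map has open diagonal, so $j=j'$. ∎

## 4. The Yukawa coupling of the quintic

**Theorem 4.1.** *A general quintic threefold in characteristic 2 satisfies (1).*

### 4.1. The coupling as a linear form

Let $Y=\{f=0\}\subset\mathbb P^4$ be a smooth quintic over any field. Let $S_d$ be the space of forms of degree $d$ in $x_1,\dots,x_5$. The Hodge numbers of a smooth hypersurface do not depend on the characteristic [De]. So $Y$ is a Calabi–Yau threefold with $h=101$ and $\dim H^1(\Omega^1)=1$.

Let $e\in H^1(T(-5))$ be the class of the normal sequence. The Kodaira–Spencer map $S_5\to H^1(T)$ is $a\mapsto ae$. It is surjective, since $H^1(T_{\mathbb P^4}|_Y)=0$ by Bott's formula. In particular $Y$ is unobstructed, also over $W$. Define
$$\varphi\colon S_{15}\longrightarrow H^3(\wedge^3T),\qquad \varphi(a)=a\cdot e\cup e\cup e .$$
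The target is one-dimensional.

**Lemma 4.2.** *The linear form $\varphi$ is non-zero and vanishes on the multiples of the $\partial f/\partial x_i$.*

*Proof.* The section $\partial f/\partial x_i$ of $\mathcal O_Y(4)$ lifts to $T_{\mathbb P^4}(-1)|_Y$, so it annihilates $e$.

For $j=1,2,3$, cup product with $e$ is the connecting map of the sequence
$$0\to\wedge^jT\to\wedge^jT_{\mathbb P^4}|_Y\to(\wedge^{j-1}T)(5)\to0 .$$
Bott's formula gives $H^j\big(Y,(\wedge^jT_{\mathbb P^4})(15-5j)\big)=0$. So each of the maps
$$H^0(\mathcal O_Y(15))\to H^1(T(10))\to H^2((\wedge^2T)(5))\to H^3(\wedge^3T)$$
is surjective. ∎

Now assume that the characteristic is 2. For $a=\sum a_mx^m\in S_5$ we have $a^2=\sum a_m^2x^{2m}$. Consider the matrix
$$\big(\varphi(x^{2m}x^{m'})\big)_{m,m'},\tag{5}$$
indexed by the monomials of degree 5. It represents the semilinear map $a\mapsto\varphi(a^2\,\cdot\,)$. This map factors through $\xi\mapsto\xi\cup\xi$ on the 101-dimensional space $H^1(T)$.

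Hence (1) holds as soon as (5) has rank at least 101. This is an open condition on $f$, so it suffices to check it for the generic quintic.

### 4.2. Degeneration to the two-skeleton

For each exponent $m$ of degree 5, take an indeterminate $u_m$ and put
$$\nu(m)=\sum_i\binom{m_i}{2},\qquad \xi_m=u_m\varepsilon^{\nu(m)}x^m .$$
Let
$$f=x_1x_2x_3x_4x_5+t\sum_m\xi_m ,$$
a form over $\mathbb F_2(u)((\varepsilon))((t))$. Its coefficients are algebraically independent, so it is a generic quintic.

Scale $\varphi$ so that its values on monomials are integral in $t$ and not all divisible by $t$. Let $\bar\varphi\neq0$ be its reduction modulo $t$. Reduction cannot increase the rank of (5).

By Lemma 4.2, $\bar\varphi$ vanishes on every monomial involving at least four variables. Applying the same lemma to $t^{-1}(x_i\partial_i-x_j\partial_j)f$, we see that $\bar\varphi$ also vanishes on the multiples of $\sum_m(m_i-m_j)\xi_m$.

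Let $\mathcal A$ be the set of exponents of degree 5 with at most three non-zero entries. These are the 105 lattice points on the ten 2-faces of the Newton simplex. Give each 2-face its standard triangulation into 25 unit triangles, and call the resulting complex $\mathcal T$.

Let $(e_m)$ be the basis of $\mathbb F_2^{\mathcal A}$. Put
$$\eta_i=\sum_{m\in\mathcal A}m_ie_m ,$$
and let $\Theta$ be the four-dimensional span of the differences $\eta_i-\eta_j$.

A *rhombus* $C$ is the union of two triangles $prr'$ and $p'rr'$ of $\mathcal T$ lying in the same 2-face. Thus $p+p'=r+r'$. We also write $C$ for the linear form which takes the value 1 on $e_p,e_{p'},e_r,e_{r'}$ and 0 on the other basis vectors. It vanishes on $\Theta$. Put
$$u^C=\frac{u_pu_{p'}}{u_ru_{r'}} .$$

Define a symmetric trilinear form by
$$\Psi(e_m,e_{m'},e_{m''})=\bar\varphi(\xi_m\xi_{m'}\xi_{m''}),\qquad m,m',m''\in\mathcal A .$$
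It is non-zero. Scale it so that its coefficients lie in $\mathbb F_2(u)[[\varepsilon]]$ and are not all divisible by $\varepsilon$. It has the following properties.

* **(i)** $\Psi(e_m,e_{m'},e_{m''})=0$ unless $m,m',m''$ lie in a common 2-face.
* **(ii)** $\Psi(\theta,\cdot,\cdot)=0$ for $\theta\in\Theta$.
* **(iii)** $\Psi(e_p,e_{p'},\cdot)=\varepsilon u^C\,\Psi(e_r,e_{r'},\cdot)$ for every rhombus $C$.
* **(iv)** $\Psi(e_p,e_{p'},\cdot)\equiv0\pmod{\varepsilon^2}$ for every other pair of distinct non-adjacent points of a 2-face.

To see (iii) and (iv), write $p+p'=r+r'$, where $r$ and $r'$ are equal or adjacent points of the same face. Then
$$\nu(p)+\nu(p')-\nu(r)-\nu(r')=\tfrac14\big(|p-p'|^2-|r-r'|^2\big).$$
In (iii) the two squared lengths are 6 and 2, so this integer is 1. In (iv) they are at least 8 and at most 2, so it is at least 2.

### 4.3. The first two terms

**Lemma 4.3.** *Let $\Phi$ be a symmetric trilinear form over a field of characteristic 2. Suppose that it satisfies* (ii) *and vanishes on the triples which do not span a simplex of $\mathcal T$. Then $\Phi$ takes the same value on all triangles, and it is determined by that value.*

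*Proof.* Consider a triangle in the face with coordinates $i,j,k$, and choose $l\notin\{i,j,k\}$. On that face, the vectors $\eta_i-\eta_l$, $\eta_j-\eta_l$, $\eta_k-\eta_l$ have entries $m_i,m_j,m_k$. The three vertices have determinant $\pm5$, which is odd. So an element of $\Theta$ can be given arbitrary entries at the vertices of any simplex.

Using such elements in (ii), we can eliminate repeated arguments. Hence $\Phi$ is determined by its values on triangles.

For a rhombus, choose $\theta\in\Theta$ with entries 0 at $r,r'$ and 1 at $p$. Its entry at $p'$ is then 1. The relation $\Phi(\theta,e_r,e_{r'})=0$ says that the two triangles have the same value.

Now let $rr'$ lie on the edge of the Newton simplex with coordinates $i,j$. Taking $\theta=\eta_k-\eta_l$ equates the values on the triangles containing $rr'$ in the faces $ijk$ and $ijl$. These two kinds of moves connect all the triangles. ∎

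The reduction $\Psi_0$ of $\Psi$ modulo $\varepsilon$ satisfies the hypotheses of the lemma. These hypotheses are linear equations over $\mathbb F_2$. After scaling, $\Psi_0$ is therefore defined over $\mathbb F_2$ and equals 1 on every triangle.

For a rhombus $C$ we have
$$\Psi_0(e_r,e_{r'},\cdot)=C.\tag{6}$$
Indeed, the difference of the two sides is supported on $\{r,r'\}$ and vanishes on $\Theta$.

**Lemma 4.4.** *After multiplying $\Psi$ by a unit,*
$$\Psi\equiv\Psi_0+\varepsilon\sum_Cu^C\,C\otimes C\otimes C\pmod{\varepsilon^2}.$$

*Proof.* Write $\Psi\equiv\Psi_0+\varepsilon\Psi_1$. The form $\Psi_1$ satisfies (i) and (ii). By (iii) and (6), we have $\Psi_1(e_p,e_{p'},\cdot)=u^CC$ when $pp'$ is the long diagonal of a rhombus $C$. By (iv), $\Psi_1(e_p,e_{p'},\cdot)=0$ for the other distinct non-adjacent pairs.

The form $\sum_Cu^CC^{\otimes3}$ has all the same properties, because a rhombus is determined by its long diagonal. By Lemma 4.3 the two forms differ by a multiple of $\Psi_0$. A unit absorbs this multiple. ∎

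Define a bilinear form over $\mathbb F_2$ by
$$B_0(e_m,e_{m'})=\Psi_0(e_m,e_m,e_{m'}).$$
Then $B_0(v,v')=\Psi_0(v,v,v')$ for all $v,v'\in\mathbb F_2^{\mathcal A}$.

**Lemma 4.5.** *The form $B_0$ is symmetric. A vector of $\ker B_0$ which is annihilated by every rhombus belongs to $\Theta$.*

*Proof.* Symmetry has to be checked on the edges $rr'$ of $\mathcal T$. If $rr'$ is interior to a 2-face, it follows from (6).

Otherwise $rr'$ lies on an edge of the Newton simplex, say with coordinates $i,j$, and it belongs to three triangles. Put $\Lambda=\Psi_0(e_r,e_{r'},\cdot)$. For $k\neq i,j$ we have $\Lambda(\eta_k)=1$. Moreover $\sum_me_m=\sum_l\eta_l\equiv\eta_k$ modulo $\Theta$. Hence
$$1=3+\Lambda(e_r)+\Lambda(e_{r'}),$$
which gives $\Lambda(e_r)=\Lambda(e_{r'})$.

Now let $v$ be annihilated by all rhombi. On a 2-face, $v$ is determined by its entries on one triangle, so it is a linear function of $m$ there. The coefficients of this function are the entries of $v$ at the vertices of the Newton simplex. Thus $v$ is a combination of the $\eta_i$, that is, $v\in\Theta+\mathbb F_2\eta_1$.

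Finally, for the vertex $m=(0,0,5,0,0)$ we have
$$B_0(\eta_1,e_m)=\Psi_0(\eta_1,\eta_2,e_m)=1,$$
since exactly one triangle contributes. So $\eta_1\notin\ker B_0$. ∎

### 4.4. Proof of Theorem 4.1

Put $B(e_m,e_{m'})=\Psi(e_m,e_m,e_{m'})$. Up to scaling rows and columns, this is a submatrix of the reduction of (5) modulo $t$. By Lemma 4.4,
$$B\equiv B_0+\varepsilon B_1\pmod{\varepsilon^2},\qquad B_1=\sum_Cu^C\,C\otimes C .$$

Choose a decomposition $\mathbb F_2^{\mathcal A}=\Theta\oplus U\oplus U'$ with $\ker B_0=\Theta\oplus U$. The form $B_0$ is non-degenerate on $U'$. The determinant of $B$ on the 101-dimensional space $U\oplus U'$ is therefore
$$\varepsilon^{\dim U}\big(\det(B_1|_U)+O(\varepsilon)\big).$$
By the Cauchy–Binet formula,
$$\det(B_1|_U)=\sum_{\mathcal B}\ \prod_{C\in\mathcal B}u^C,\tag{7}$$
where $\mathcal B$ runs over the sets of rhombi which restrict to a basis of $U^*$. Lemma 4.5 shows that such sets exist.

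Choose a total order on the Laurent monomials in the $u_m$ which is compatible with multiplication. The monomials $u^C$ are pairwise distinct. A matroid whose elements have distinct weights has a unique basis of least weight. So the least monomial in (7) occurs exactly once, and (7) is non-zero.

Hence (5) has rank at least 101. ∎

**Remark 4.6.** In the language of mirror symmetry, $\Psi_0$ is the mod 2 intersection form of the mirror quintic, and $B_0$ is the squaring map of [AP1]. That map is degenerate. The rhombi are the classes of flopping curves, and their first quantum corrections remove its kernel.

## 5. Bundles on the quintic

Let $Y$ be a smooth quintic over $k$. We have $H^1(\Omega^1)=kH$ and $H^3=5\neq0$. By Lemma 2.1,
$$\beta_{\mathcal O}(H)=H^2\neq0,\qquad \beta_{\mathcal O(1)}(H)=0 .$$
Hence $(Y,\mathcal O(1))$ is admissible.

Frobenius acts on $H^3(\mathcal O_Y)$ through the coefficient of $x_1x_2x_3x_4x_5$ in $f$. So $(Y,\mathcal O)$ is admissible when $Y$ is general.

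### 5.1. Stability

**Proposition 5.1.** *For a general quintic $Y$ over $k$, and for $L=\mathcal O$ or $\mathcal O(1)$, the bundle $V_0$ is slope stable.*

*Proof.* The Grothendieck–Lefschetz theorem gives $\operatorname{Pic}Y=\mathbb ZH$. The determinant of a subsheaf of $\Omega^1$ of rank $r\in\{1,2\}$ and non-negative degree would give a section of $\Omega^r$. There is no such section. So $\Omega^1$ is stable, and hence every $\Omega^p$ is stable of degree zero.

Let $G\subsetneq F_*L$ be a non-zero saturated subsheaf with $\mu(G)\ge\mu(F_*L)$. The subsheaf $L^{-1}\otimes F^*G$ of $\mathcal P$ has non-negative degree. Therefore each of its graded pieces $G_p\subset\Omega^p$ is either zero, or of full rank and degree zero.

The canonical connection on $F^*F_*L$ preserves $F^*G$. On graded pieces it induces the $\mathcal O$-linear maps $\Omega^p\to\Omega^{p-1}\otimes\Omega^1$ given by $\sum_i\frac{\partial}{\partial z_i}\otimes dx_i$. These maps are injective for $p\ge1$. So $G_p\ne0$ implies $G_{p-1}\neq0$.

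It follows that $\mu(G)=\mu(F_*L)$ and that $G$ has rank 1, 4 or 7. If the rank is 4, then
$$L^{-1}\otimes F^*G\longrightarrow\mathcal P/I^2\mathcal P\tag{8}$$
is an injection between reflexive sheaves of the same rank and degree. It is therefore an isomorphism.

*The case $L=\mathcal O$.* A saturated destabilizing subsheaf of $V_0$, added to the summand $\mathcal O$, gives a subsheaf $G$ of rank 4 or 7.

Rank 7 would give a non-zero map $V_0\to\mathcal O$, contrary to Proposition 2.2. In rank 4, the isomorphism (8) splits $\mathcal P\to\mathcal P/I^2\mathcal P$, and so it splits $I/I^3\to I/I^2$. This forces $\beta_{\mathcal O}=0$, a contradiction.

*The case $L=\mathcal O(1)$.* Here $c_1(G)=\frac12\operatorname{rk}(G)\,H$, so the rank is 4. By (8), $F^*G$ is the bundle of first jets of $L$:
$$J=\operatorname{coker}\big(\mathcal O(-4)\xrightarrow{\ (\partial f/\partial x_i)\ }\mathcal O^5\big).$$
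Thus $J$ has a connection.

The conormal sequence and Bott's formula give $H^1(\Omega^1(-4))=0$. Since also $H^0(\Omega^1)=0$, we get $H^0(J\otimes\Omega^1)=0$. So the five generating sections of $J$ are horizontal. The subbundle $\mathcal O(-4)\subset\mathcal O^5$ is then preserved by the trivial connection. This means that the Gauss map of $Y$ has zero differential.

For a general quintic that is false. The differential is non-zero at any point where $Y$ has a local equation $x_4=x_1x_2+\cdots$. ∎

### 5.2. Proof of Theorem 1.1

Choose a general quintic $Y$ over $\overline{\mathbb F}_2$, and let $L=\mathcal O(a)$ with $a=0$ or $1$. By Theorem 4.1, the hypotheses of Theorem 1.2 hold. We obtain $2^{101}$ pairwise non-isomorphic spherical bundles $V_j$ on $\mathcal X_{\bar K}$, all specializing to $V_0$.

They are stable by Proposition 5.1 and the openness of stability [Mar]. The projection formula gives
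$$H^i\big((F_*L)(n)\big)=H^i(\mathcal O_Y(2n+a)),$$
which vanishes for $i=1,2$. By semicontinuity the $V_j$ have no intermediate cohomology. When $a=0$ we likewise get $H^*(V_j)=0$ from Proposition 2.2, and then $\operatorname{Ext}^*(V_j,\mathcal O)=0$ by Serre duality.

On a quintic, the Hilbert polynomial of a bundle determines its Chern character. With $s=2n+a$ we have
$$\chi\big((F_*L)(n)\big)=\tfrac56s^3+\tfrac{25}6s=\int e^{sH/2}\,(8-5H^2)\big(1+\tfrac56H^2\big).$$
The last factor is the Todd class. So $\operatorname{ch}V_j=e^{H/2}(8-5H^2)$ when $a=1$. When $a=0$ we remove the summand $\mathcal O$ and find $\operatorname{ch}V_j=7-5H^2$.

It remains to pass to the complex numbers. Let $A_1$ be the completion of the space of quintic forms over $W$ at an equation of $Y'$. The Kodaira–Spencer map is surjective, so the classifying map $A\to A_1$ is formally smooth, and in particular injective.

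The bundles $V_j$ therefore pull back to a quintic over an algebraically closed field whose coefficients $c_m$ are algebraically independent over $\mathbb Q$. They are defined over a finitely generated domain containing $\mathbb Q[c_m]$.

Stability and all the vanishing statements above are open conditions. So is the vanishing of $\operatorname{Hom}(V_j,V_{j'})$ for $j\ne j'$, which holds by stability. After a localization, all these conditions hold in every fibre. By Chevalley's theorem, the quintics which occur as fibres contain a non-empty Zariski open set. ∎
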